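\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Residually solvable knot groups and sutured hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
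We characterise the knots in $S^3$ whose groups are residually solvable. They are the knots for which every stage of a taut sutured hierarchy of the exterior is a homology product over the skew field of some derived quotient of the group. We deduce that residual solvability of knot groups is algorithmically decidable. For a nontrivial knot with a free Seifert surface of minimal genus, the condition says that one of Cochran's higher-order degrees detects the genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, with exterior $X$ and group $\pi:=\pi_1(X)$. The derived series of $\pi$ is given by $\pi^{(0)}:=\pi$ and $\pi^{(n+1)}:=[\pi^{(n)},\pi^{(n)}]$. Put
\[P:=\bigcap_{n\geq 0}\pi^{(n)},\qquad G:=\pi/P,\qquad G_n:=\pi/\pi^{(n)}.\]
The group $\pi$ is \emph{residually solvable} if $P=1$. Each ring $\Z G_n$ is an Ore domain, and we denote its skew field of fractions by $\cK_n$.

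Two examples show that both behaviours occur. If $K$ is fibred then $\pi^{(1)}$ is free, so $P=1$. If $K$ is nontrivial and has Alexander polynomial one then $\pi^{(1)}$ is perfect, so $P=\pi^{(1)}\neq 1$. This paper is about the problem of determining, for an arbitrary knot, whether $P$ is trivial.

Most of what is known consists of sufficient conditions. Mayland~\cite{May}, Mayland and Murasugi~\cite{MM} and Johnson~\cite{Joh1,Joh2} proved that $\pi^{(1)}$ is residually nilpotent for several families, among them the two-bridge knots and the alternating knots whose Alexander polynomial has prime power leading coefficient. Residual solvability is used by Cha and Suzuki~\cite{CS} to study epimorphisms of knot groups, and it is closely tied to the question of whether the higher-order Alexander invariants of Cochran~\cite{Coc} detect the genus; see Friedl and L\"uck~\cite{FL}. The closest earlier work is that of Linton~\cite{Lint}, who characterised the residually rationally solvable one-relator groups and gave an algorithm to recognise them. His results settle the problem for knot groups that have a one-relator presentation, such as the groups of tunnel number one knots. For general finitely presented groups there is no algorithm, by the Adian--Rabin theorem. To our knowledge, neither a characterisation nor an algorithm was available for all knots.

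Our criterion is phrased in terms of a \emph{hierarchy} $X=M_0\supset M_1\supset\dots\supset M_\ell$. Here $M_i$ is obtained by cutting $M_{i-1}$ along a surface $S_i$ without closed components, leaving two copies $S_i^\pm\subset\partial M_i$, and the components of $M_\ell$ have free fundamental groups. We call the hierarchy \emph{$n$-injective} if
\begin{equation}\label{eqn:injective}
H_2(M_i,S_i^+;\Z G_n)=0=H_2(M_i,S_i^-;\Z G_n)\qquad (1\leq i\leq \ell).
\end{equation}
Gabai's sutured manifold theory~\cite{Gab} provides a special kind of hierarchy, which we call \emph{taut}, in which each $M_i$ carries sutures $\gamma_i$ that divide $\partial M_i$ into $R_+(\gamma_i)$ and $R_-(\gamma_i)$. Precise definitions are in Section~\ref{section:background}. Our main results are as follows.

\begin{theorem}\label{theorem:main}
Let $K$ be a knot in $S^3$, with exterior $X$ and group $\pi$.
\begin{enumerate}[(a)]
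\item\label{item:criterion} The following are equivalent.
\begin{enumerate}[(i)]
\item The group $\pi$ is residually solvable.
\item For some $n$, the exterior $X$ has an $n$-injective hierarchy.
\item For every taut hierarchy of $X$ there is an $n$ such that
\[H_*(M_i,R_\pm(\gamma_i);\cK_n)=0\qquad(1\leq i\leq\ell).\]
\end{enumerate}
\item\label{item:witness} The group $\pi$ fails to be residually solvable if and only if it has a nontrivial perfect subgroup that is the normal closure of a finite set. In that case $P$ is such a subgroup.
\item\label{item:algorithm} There is an algorithm that takes a diagram of $K$ and decides whether $\pi$ is residually solvable.
\end{enumerate}
\end{theorem}

Parts (\ref{item:criterion}) and (\ref{item:witness}) supply finite certificates for the two possible answers, and this is how (\ref{item:algorithm}) is proved. In many cases a hierarchy of length one is enough, and the criterion becomes numerical. Recall that a Seifert surface is \emph{free} if its complement has free fundamental group. Let $\delta_n(K)$ be the $n$th order degree of~\cite{Coc}, which for a nontrivial knot of genus $g$ satisfies $\delta_n(K)\leq 2g-1$ when $n\geq 1$.

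\begin{proposition}\label{prop:free-intro}
Let $K$ be a knot of genus $g\geq 1$ that has a free Seifert surface of genus $g$. Then $\pi$ is residually solvable if and only if $\delta_n(K)=2g-1$ for some $n\geq 1$.
\end{proposition}

The hypothesis holds whenever $X$ contains no closed essential surface. It cannot be dropped, as we explain in Remark~\ref{remark:examples}.

\begin{remark}
The algorithm is a pair of searches, and we obtain no bound on its running time. We do not treat links: their derived quotients can have torsion and their Alexander modules can have positive rank. We also leave open whether the finitely presented group $G$ is always a knot group.
\end{remark}

The paper is organised as follows. Section~\ref{section:background} contains the definitions and the results that we quote. Section~\ref{section:intersection} studies $P$ by means of iterated power series and proves Theorem~\ref{theorem:main}~(\ref{item:witness}). Section~\ref{section:criterion} proves part~(\ref{item:criterion}), Section~\ref{section:algorithm} proves part~(\ref{item:algorithm}), and Section~\ref{section:free} proves Proposition~\ref{prop:free-intro}.

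\subsection*{Conventions.} Manifolds are piecewise linear. If $Y'\subset Y\subset X$ and $\Gamma$ is a quotient of $\pi$, then $H_*(Y,Y';\Z\Gamma)$ is the integral homology of the preimage of $(Y,Y')$ in the $\Gamma$-cover of $X$. Chain complexes consist of left modules, and matrices act on row vectors from the right. An order on an abelian group is total and translation invariant.

\section{Derived quotients and hierarchies}\label{section:background}

\subsection{Group rings of the derived quotients}\label{section:group-rings}

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian factors. Subgroups of PTFA groups are PTFA. If $\Gamma$ is PTFA then $\Z\Gamma$ and $\Q\Gamma$ are Ore domains~\cite[Proposition~2.5]{COT}, and their common skew field of fractions is flat over $\Z\Gamma$.

\begin{theorem}[Strebel~\cite{Str}]\label{theorem:strebel}
\leavevmode
\begin{enumerate}[(i)]
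\item For a knot group $\pi$, each $\pi^{(n)}/\pi^{(n+1)}$ is torsion-free. Hence $G_n$ is PTFA.
\item Let $\Gamma$ be PTFA and let $f$ be a homomorphism between free $\Z\Gamma$-modules of any rank. If $\Z\otimes_{\Z\Gamma}f$ is injective then so is $f$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemma:propagate}
If a matrix over $\Z\pi$ is injective over $\Z G_n$, then it is injective over $\Z G_m$ for all $m\geq n$, and also over $\Z G$.
\end{lemma}

\begin{proof}
For the first statement apply Theorem~\ref{theorem:strebel}~(ii) with $\Gamma=\pi^{(n)}/\pi^{(m)}$, over whose group ring $\Z G_m$ is free. The second follows because a nonzero vector over $\Z G$ has nonzero image over $\Z G_m$ for large $m$.
\end{proof}

Fix a Wirtinger presentation $\langle x_0,\dots,x_r\mid \rho_1,\dots,\rho_r\rangle$ of $\pi$, with presentation complex $W$. The second boundary map of the universal cover of $W$ is the $r\times(r+1)$ matrix $J=(\partial\rho_i/\partial x_j)$. Let $A$ be the square matrix obtained by deleting the column of $x_0$. For a vector $z$ of length $r+1$, write $z'$ for the result of deleting the corresponding entry. The augmentation of $A$ presents $H_1(W)/\langle x_0\rangle=0$, so $A$ is injective over $\Z G_0=\Z$. By Lemma~\ref{lemma:propagate}, it is injective over $\Z G$ and invertible over every $\cK_n$.

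We shall use $L^2$-Betti numbers only through the next statement. It combines Schick's approximation theorem~\cite[Theorem~1.14]{Sch} with the fact that, for a torsion-free solvable group, $L^2$-Betti numbers are dimensions over the skew field of fractions~\cite{Linn},~\cite[Lemma~10.16]{Lueck}.

\begin{theorem}\label{theorem:approximation}
For a finite complex $C$ of finitely generated free $\Z G$-modules,
\[b_p^{(2)}(C)=\lim_{n\to\infty}\dim_{\cK_n}H_p(\cK_n\otimes_{\Z G}C).\]
In particular, $b_p^{(2)}(C)=0$ if and only if $H_p(\cK_n\otimes_{\Z G}C)=0$ for all large $n$.
\end{theorem}

\subsection{Crossed products}

Let $\Lambda$ be a torsion-free abelian group and let $\cA$ be a ring. A \emph{crossed product} $\cA*\Lambda$ is a ring containing $\cA$ that is free as a left $\cA$-module on units $\wt a$, for $a\in\Lambda$, such that $\wt 0=1$, $\wt a\cA=\cA\wt a$ and $\wt a\,\wt b\in\cA^\times\wt{a+b}$. The support of $\sum x_a\wt a$ is the set of $a$ with $x_a\neq 0$.

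Given an order $<$ on $\Lambda$, the formal sums with well-ordered support form the Malcev--Neumann ring $\cA((\Lambda,<))$. The \emph{leading term} of a nonzero series is the term at the least element of its support. A series whose leading coefficient is a unit of $\cA$ is invertible, by the geometric series. If $\cA$ is a domain then leading terms multiply, so $\cA*\Lambda$ is a domain. If $\cA$ is a skew field then so is $\cA((\Lambda,<))$, and $\cA*\Lambda$ is an Ore domain, being a directed union of Noetherian domains.

For finite sets $E,F\subset\Lambda$, let $\Lambda'$ be the subgroup that they generate. Define $N(E,F)$ to be the set of points of $\Lambda'$ that lie in the convex hull of $E-F$ in $\Lambda'\otimes\R$. This is a finite set.

\begin{lemma}\label{lemma:support}
Let $\cA$ be a domain. Suppose that $uq=p$ in $\cA*\Lambda$, where $q\neq 0$, $\supp p\subset E$ and $\supp q\subset F$. Then $\supp u\subset N(E,F)$.
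\end{lemma}

\begin{proof}
The part of $u$ supported outside $\Lambda'$ has product zero with $q$, and so vanishes. A vertex of the convex hull of $\supp u$ is the least element of $\supp u$ for some order on $\Lambda'$. It is then equal to $\min\supp p-\min\supp q\in E-F$.
\end{proof}

\subsection{Hierarchies}

\begin{definition}[Hierarchy]
A \emph{hierarchy} of $X$ is a sequence $X=M_0\supset\dots\supset M_\ell$ with the following properties. For each $i\geq 1$ there is a compact, two-sided, properly embedded surface $S_i\subset M_{i-1}$ without closed components, and $M_i$ is the complement in $M_{i-1}$ of a product neighbourhood $S_i\times(-1,1)$. Each component of $M_\ell$ has free fundamental group. We write $S_i^\pm:=S_i\times\{\pm1\}$.
\end{definition}

The surfaces are not assumed to be incompressible. Every component of $M_i$ has a part of its boundary outside $S_i^+$, so $M_i$ collapses to a $2$-complex containing $S_i^+$, and likewise for $S_i^-$. Thus (\ref{eqn:injective}) says that certain matrices over $\Z\pi$ are injective over $\Z G_n$. By clearing denominators and by Lemma~\ref{lemma:propagate}, we obtain the following.

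\begin{lemma}\label{lemma:n-injective}
A hierarchy is $n$-injective if and only if $H_2(M_i,S_i^\pm;\cK_n)=0$ for all $i$ and both signs. In that case $H_2(M_i,S_i^\pm;\Z G)=0$ as well.
\end{lemma}

We refer to~\cite{Gab} for sutured manifolds and their decompositions. Recall that $(M,\gamma)$ is \emph{taut} if $M$ is irreducible and $R_\pm(\gamma)$ are incompressible and minimise the Thurston norm in $H_2(M,\gamma)$. We regard $X$ as a taut sutured manifold with $\gamma_0=\partial X$.

\begin{definition}[Taut hierarchy]\label{defn:taut}
A \emph{taut hierarchy} of $X$ is a sequence of decompositions of taut sutured manifolds
\[(X,\gamma_0)=(M_0,\gamma_0)\overset{S_1}{\rightsquigarrow}(M_1,\gamma_1)\overset{S_2}{\rightsquigarrow}\cdots\overset{S_\ell}{\rightsquigarrow}(M_\ell,\gamma_\ell)\]
ending in a product sutured manifold. We require that each $S_i$ be connected with nonempty boundary, and that it meet each component of $R_\pm(\gamma_{i-1})$ either in a possibly empty collection of arcs, or in a collection of parallel, coherently oriented, nonseparating circles.
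\end{definition}

Taut hierarchies exist, by~\cite[Theorem~4.2]{Gab}. We label the sides of $S_i$ so that $S_i^\pm\subset R_\pm(\gamma_i)$, after shrinking $S_i^\pm$ slightly.

\begin{lemma}\label{lemma:taut-basic}
In a taut hierarchy the following hold for all $i\geq 1$.
\begin{enumerate}[(i)]
\item All components of $\gamma_i$ are annuli, and $R_\pm(\gamma_i)$ has no closed components.
\item Up to homotopy, $R_\pm(\gamma_i)$ is obtained from $S_i^\pm$ by attaching cells of dimension at most one.
\item The fundamental group of each component of $M_i$ injects into $\pi$.
\end{enumerate}
In particular, a taut hierarchy is a hierarchy.
\end{lemma}

\begin{proof}
The only toral suture is $\gamma_0$, and it is cut into annuli by $S_1$. Let $V$ be a component of $R_+(\gamma_{i-1})$, which by induction has nonempty boundary. Every piece of $V$ cut along $S_i$ is adjacent to $\gamma_i$. Indeed, if $V\cap S_i$ consists of arcs then each piece contains part of $\partial V$. If it consists of circles, then each piece has a boundary circle on each side of $S_i$, and one of these gives a new suture. The surface $R_+(\gamma_i)$ is the union of $S_i^+$ and all these pieces. The same applies to $R_-$, and (i) and (ii) follow.

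By (ii) and tautness, $S_i^\pm$ is $\pi_1$-injective in $M_i$. By van Kampen's theorem each component of $M_i$ is therefore $\pi_1$-injective in $M_{i-1}$, which gives (iii). Finally, by (i), the components of the product $M_\ell$ are handlebodies.
\end{proof}

We will also need a theorem of Herrmann, whose proof rests on Agol's virtual fibring theorem. Here incompressible means $\pi_1$-injective.

\begin{theorem}[{Herrmann~\cite[Theorem~1.1]{Her}}]\label{theorem:herrmann}
Let $(M,\gamma)$ be a connected taut sutured manifold with infinite fundamental group. Suppose that $\chi(R_+)=\chi(R_-)$, that $R_\pm$ has no disc or sphere components, and that every component of $\gamma$ and $R_\pm$ is incompressible. Then all $L^2$-Betti numbers of $(M,R_+)$ and of $(M,R_-)$ vanish.
\end{theorem}

\section{The intersection of the derived series}\label{section:intersection}

In this section we prove that $P$ is perfect and that $G$ is finitely presented. The main step is to show that a rational function on $G$ is a polynomial as soon as it is a polynomial on almost all of the $G_m$. We model the rational functions inside an ultraproduct, as in Jaikin-Zapirain~\cite{JZ}. Expanding them along a residual series until the leading coefficients become monomials is an idea that appears, for other series, in Kielak~\cite{Kie} and Okun--Schreve~\cite{OS}. For one-relator groups the two conclusions are due to Linton~\cite{Lint}, by a combinatorial method.

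\subsection{Iterated power series}

Write $\Lambda_k:=G^{(k)}/G^{(k+1)}=\pi^{(k)}/\pi^{(k+1)}$, a torsion-free abelian group, and choose a lift $\wt a\in G^{(k)}$ of each $a\in\Lambda_k$, with $\wt 0=1$. For $m\geq k$ let $\cK_{k,m}\subset\cK_m$ be the skew field of fractions of $\Q[G^{(k)}/G^{(m)}]$. Fix a nonprincipal ultrafilter $\omega$ on the natural numbers, to which the words ``almost all'' refer, and form the ultraproducts over $m$
\[\cP_k:=\prod\nolimits_\omega\Q[G^{(k)}/G^{(m)}]\ \subset\ \cU_k:=\prod\nolimits_\omega\cK_{k,m}.\]
The ring $\cU_k$ is a skew field. Since $\bigcap_m G^{(m)}=1$, the diagonal map embeds $\Q G^{(k)}$ in $\cP_k$. Let $\cD_k$ be the smallest skew subfield of $\cU_k$ that contains $\Q G^{(k)}$. All these rings lie in $\cU_0$ and are invariant under conjugation by $G$.

For every $m>k$ the elements $\wt a$, with $a\in\Lambda_k$, are left linearly independent over $\cK_{k+1,m}$, as one sees by clearing denominators. They are therefore independent over $\cU_{k+1}$, and we obtain crossed products
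\[\cD_{k+1}*\Lambda_k\ \subset\ \cU_{k+1}*\Lambda_k\ \subset\ \cU_k.\]
The first of these is an Ore domain lying between $\Q G^{(k)}$ and $\cD_k$, so $\cD_k$ is its skew field of fractions. Each order $<$ on $\Lambda_k$ thus determines an embedding
\[\iota_<\colon\cD_k\to\cD_{k+1}((\Lambda_k,<)).\]

\begin{definition}
For $k\leq n$ define $\cL_k^n\subset\cD_k$ by downward induction on $k$. Put $\cL_n^n:=\Q G^{(n)}$. For $k<n$, let $\cL_k^n$ be the set of $x\in\cD_k$ such that, for \emph{every} order $<$ on $\Lambda_k$, all coefficients of $\iota_<(x)$ belong to $\cL_{k+1}^n$.
\end{definition}

Each $\cL_k^n$ is a subring that contains $\Q G^{(k)}$ and is invariant under conjugation by $G$. Indeed, if this holds for $\cL_{k+1}^n$, then the series with coefficients in $\cL_{k+1}^n$ form a subring $\cL_{k+1}^n((\Lambda_k,<))$, and conjugation by $g\in G$ carries this subring to the one defined by the conjugate order, compatibly with the embeddings $\iota$. Similarly $\cL_k^n\subset\cL_k^{n+1}$.

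\begin{lemma}\label{lemma:exhaust}
For every $k$ we have $\cD_k=\bigcup_{n\geq k}\cL_k^n$.
\end{lemma}

\begin{proof}
It suffices to show that a nonzero $x\in\cL_k^n$ is a unit of $\cL_k^m$ for some $m\geq n$. The geometric series gives the following test.
\begin{itemize}
\item[($*$)] Let $k<m$ and $0\neq x\in\cL_k^m$. If for every order the leading coefficient of $\iota_<(x)$ is a unit of $\cL_{k+1}^m$, then $x$ is a unit of $\cL_k^m$.
\end{itemize}

We argue by induction on $n-k$. Suppose first that $n=k$, so that $x\in\Q G^{(k)}$. Choose $m\geq k$ such that the group elements occurring in $x$ are distinct in $G_m$. We claim that any nonzero element of $\Q G^{(j)}$ with this property, for $j\leq m$, is a unit of $\cL_j^m$. If $j=m$ it is a multiple of a single group element. If $j<m$ then its nonzero coefficients in $\Q G^{(j+1)}$ have the same property, so the claim follows from ($*$) by downward induction on $j$.

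Now let $n>k$ and write $x=pq^{-1}$ with $p,q\in\cD_{k+1}*\Lambda_k$. The leading term of $\iota_<(x)$ is the quotient of a term of $p$ by a term of $q$. Hence only finitely many leading coefficients arise as the order varies. They are nonzero elements of $\cL_{k+1}^n$, so by induction they are all units of $\cL_{k+1}^m$ for a single $m\geq n$. Apply~($*$).
\end{proof}

\begin{lemma}\label{lemma:polynomial}
For every $k$ we have $\cD_k\cap\cP_k=\Q G^{(k)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:exhaust} it is enough to show that $\cL_k^n\cap\cP_k=\Q G^{(k)}$. This is clear for $k=n$, and we use downward induction on $k$. Let $x\in\cL_k^n\cap\cP_k$, where $k<n$. Write $xq=p$ with $p,q\in\cD_{k+1}*\Lambda_k$ and $q\neq 0$, and let $E$ and $F$ be the supports of $p$ and $q$.

Represent $x$ by elements $x_m\in\Q[G^{(k)}/G^{(m)}]$. Represent $p$ and $q$ by elements $p_m,q_m\in\cK_{k+1,m}*\Lambda_k$ supported in $E$ and $F$. For almost all $m$ we have $x_mq_m=p_m$ and $q_m\neq 0$, so by Lemma~\ref{lemma:support} the support of $x_m$ in $\Lambda_k$ lies in the finite set $N=N(E,F)$, which does not depend on $m$. Consequently
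\[x=\sum_{a\in N}x_a\wt a\qquad\text{with }x_a\in\cP_{k+1}.\]
The equation $xq=p$ therefore holds in $\cU_{k+1}*\Lambda_k$. Reading it in the skew field $\cU_{k+1}((\Lambda_k,<))$, for any order, shows that $\iota_<(x)=\sum x_a\wt a$. Thus $x_a\in\cL_{k+1}^n\cap\cP_{k+1}=\Q G^{(k+1)}$, and $x\in\Q G^{(k)}$.
\end{proof}

\begin{lemma}\label{lemma:induced}
Let $V$ be a right $\Q G^{(n)}$-module and let $k\leq n$. Then $V\otimes_{\Q G^{(n)}}\Q G^{(k)}$ embeds, as a $\Q G^{(k)}$-module, in a right $\cL_k^n$-module.
\end{lemma}

\begin{proof}
For $k=n$ there is nothing to prove. Suppose that the module induced to $G^{(k+1)}$ embeds in an $\cL_{k+1}^n$-module $V'$. Fix an order on $\Lambda_k$. The formal sums $\sum v_a\wt a$ with $v_a\in V'$ and well-ordered support form a right module over $\cL_{k+1}^n((\Lambda_k,<))$, by the rule
\[(v\,\wt a)(c\,\wt b)=\Big(v\cdot\wt a\,c\,\wt b\,\big(\wt{a+b}\big)^{-1}\Big)\,\wt{a+b}.\]
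Through $\iota_<$ this is an $\cL_k^n$-module. The module induced to $G^{(k)}$ sits inside it, among the finite sums.
\end{proof}

\subsection{The subgroup $P$ is perfect}

\begin{proposition}\label{prop:perfect}
The $G$-cover of $W$ is acyclic. In particular $P$ is perfect, and $H_1(X;\Z G)=0$.
\end{proposition}

\begin{proof}
We saw in Section~\ref{section:group-rings} that $A$ is injective over $\Z G$, so $H_2(W;\Z G)=0$. Moreover $A$ is invertible over every $\cK_m$. It is thus invertible over $\cU_0$, and hence over the skew subfield $\cD_0$.

Let $z\in(\Z G)^{r+1}$ be a $1$-cycle. The map $H_1(W;\Z G)\to H_1(W;\Z G_m)$ is the map $P/[P,P]\to\pi^{(m)}/\pi^{(m+1)}$ induced by inclusion, which is zero. So for each $m$ there is a vector $v_m\in(\Z G_m)^r$ with $v_mJ=z$ over $\Z G_m$. Together these define a vector $v\in\cP_0^r$ with $vJ=z$. Then $v=z'A^{-1}$ has entries in $\cD_0$, and Lemma~\ref{lemma:polynomial} gives $v\in(\Q G)^r$. For almost all $m$, the image of $v$ is $v_m$ and the group elements occurring in $v$ are distinct in $G_m$. Hence $v$ has integer coefficients, and $z$ is a boundary.
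\end{proof}

\subsection{The group $G$ is finitely presented}

We use two further results. The first is due to Jaikin-Zapirain and Linton~\cite[Theorem~1.2]{JZL}: in a locally indicable group of cohomological dimension two with vanishing second $L^2$-Betti number, every finitely generated subgroup is of type $\mathrm{FP}_2$. The second is due to Bieri and Strebel~\cite[Theorem~A]{BS}: if $H$ is of type $\mathrm{FP}_2$ and $\phi\colon H\to\Z$ is onto, then $H$ is an HNN extension whose base and associated subgroups are finitely generated subgroups of $\ker\phi$. A conclusion like the next one was obtained for residually poly-$\Z$ groups by Fisher and S\'anchez-Peralta~\cite{FSP}.

\begin{proposition}\label{prop:fp}
Every finitely generated subgroup of $G$ is finitely presented.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:perfect}, $C_*(W;\Z G)$ is a free resolution of $\Z$. So $G$ has cohomological dimension at most two, and we may assume that the dimension is two, since otherwise $G$ is free. Theorem~\ref{theorem:approximation} gives $b_2^{(2)}(G)=0$. A nontrivial finitely generated subgroup lies in $G^{(k)}$ for a largest $k$, and its image in $\Lambda_k$ is then a nontrivial free abelian group. Thus $G$ is locally indicable, and all its finitely generated subgroups are of type $\mathrm{FP}_2$.

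By Lemma~\ref{lemma:exhaust}, there is an $n$ such that the entries of $A^{-1}$ lie in $\cL_0^n$.

\begin{claim*}
Every finitely generated subgroup $H$ of $G^{(n)}$ is free.
\end{claim*}

Let $V$ be a right $\Q H$-module and put $V_G:=V\otimes_{\Q H}\Q G$. This module is induced from $G^{(n)}$, so it embeds in an $\cL_0^n$-module by Lemma~\ref{lemma:induced}. Hence $A$ is injective on $V_G^{\,r}$, and Shapiro's lemma gives $H_2(H;V)=H_2(G;V_G)=0$. Since $V$ is arbitrary, the augmentation ideal of $\Q H$ is flat. It is finitely presented because $H$ is of type $\mathrm{FP}_2$, so it is projective. Thus $H$ has rational cohomological dimension at most one. As $H$ is torsion-free, it is free by Dunwoody's theorem~\cite{Dun}. This proves the claim.

Now let $H\subset G^{(k)}$ be finitely generated, with $k\leq n$. We show that $H$ is finitely presented by downward induction on $k$ and, for fixed $k$, by induction on the rank $d$ of the image of $H$ in $\Lambda_k$. The claim covers $k=n$. If $k<n$ and $d=0$, then $H\subset G^{(k+1)}$. If $d>0$, choose an epimorphism $\phi\colon H\to\Z$ that factors through the image in $\Lambda_k$. Then $H$ is an HNN extension of a finitely generated subgroup of $\ker\phi$, with finitely generated associated subgroups. The image of the base in $\Lambda_k$ has rank less than $d$. So the base is finitely presented, and therefore so is $H$.
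\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}~(\ref{item:witness})]
Every perfect subgroup of $\pi$ is contained in $P$. Conversely, $P$ is perfect by Proposition~\ref{prop:perfect}. It is the normal closure of a finite set because $\pi$ is finitely generated and $\pi/P$ is finitely presented, by Proposition~\ref{prop:fp}.
\end{proof}

\section{The criterion for residual solvability}\label{section:criterion}

\subsection{Sufficiency}

The idea is to pass the vanishing of first homology from the $G$-cover of $X$ down the hierarchy, and then to pass simple connectivity back up.

\begin{proposition}\label{prop:sufficient}
If $X$ has an $n$-injective hierarchy, then $P=1$.
\end{proposition}

\begin{proof}
Let $Z_i$ and $\Sigma_i$ be the preimages of $M_i$ and $S_i$ in the $G$-cover $Z_0$ of $X$. We first show by induction on $i$ that
\begin{equation}\label{eqn:descend}
H_1(\Sigma_i)=0\quad\text{and}\quad H_1(Z_i)=0.
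\end{equation}
We have $H_1(Z_0)=0$ by Proposition~\ref{prop:perfect}. Suppose that $H_1(Z_{i-1})=0$ and let $Y$ be a component of $Z_{i-1}$. Then $Y$ is a graph of spaces. The vertex spaces $Y_v$ are the components of $Y\cap Z_i$, and the edge spaces $Y_e$ are the components of $Y\cap\Sigma_i$. The underlying graph is a retract of $Y$, so it is a tree. By the Mayer--Vietoris sequence, the map
\[\beta\colon\bigoplus_eH_1(Y_e)\to\bigoplus_vH_1(Y_v)\]
is onto. By Lemma~\ref{lemma:n-injective} we have $H_2(M_i,S_i^\pm;\Z G)=0$. Hence, whenever $v$ is an endpoint of $e$, the map $H_1(Y_e)\to H_1(Y_v)$ is injective.

If $y=(y_e)$ is nonzero, then the edges with $y_e\neq 0$ form a nonempty finite forest. This forest has at least two vertices of valence one, and $\beta(y)$ has a nonzero component at each of them. So no element of the image of $\beta$ has exactly one nonzero component. As $\beta$ is onto, all the groups $H_1(Y_v)$ vanish, and then so do their subgroups $H_1(Y_e)$. This proves~(\ref{eqn:descend}).

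The components of $S_i$ and of $M_\ell$ have free fundamental groups. The same is therefore true of the components of $\Sigma_i$ and $Z_\ell$, which by (\ref{eqn:descend}) must be simply connected. If all components of $Z_i$ are simply connected, then each component of $Z_{i-1}$ is a tree of simply connected spaces, and so is simply connected by van Kampen's theorem. By downward induction, $P=\pi_1(Z_0)$ is trivial.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lemma:necessary}
Suppose that $P=1$. Let $(M,\gamma)$ be a connected taut sutured manifold with $M\subset X$, such that $\pi_1(M)\to\pi$ is injective, $\gamma$ consists of annuli, and $R_\pm$ has no closed components. Then $H_*(M,R_\pm;\cK_n)=0$ for all large $n$.
\end{lemma}

\begin{proof}
If $M$ is a ball, then incompressibility forces all components of $R_\pm$ to be discs. So there is a single suture, and $R_\pm\to M$ is a homotopy equivalence.

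Suppose that $M$ is not a ball. It is irreducible with nonempty boundary, so $\pi_1(M)$ is infinite. If a component of $R_\pm$ were a disc, the component on the other side of the adjacent suture would be a disc too, by incompressibility. Then $\partial M$ would contain a sphere, which is impossible. So there are no discs, and it follows that every suture is $\pi_1$-injective. The surfaces $R_+$ and $R_-$ minimise the norm in the same class, so $\chi(R_+)=\chi(R_-)$.

By Theorem~\ref{theorem:herrmann}, the $L^2$-Betti numbers of $(M,R_\pm)$ vanish. They are unchanged by induction along the inclusion $\pi_1(M)\subset\pi=G$; see \cite[Theorem~1.35~(10)]{Lueck}. Now apply Theorem~\ref{theorem:approximation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}~(\ref{item:criterion})]
Assume (i) and take a taut hierarchy. By Lemma~\ref{lemma:taut-basic}, each of the finitely many components of $M_1,\dots,M_\ell$ satisfies the hypotheses of Lemma~\ref{lemma:necessary}. This gives (iii).

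Assume (iii). Choose a taut hierarchy and a corresponding $n$. In the exact sequence
\[H_2(R_\pm(\gamma_i),S_i^\pm;\cK_n)\to H_2(M_i,S_i^\pm;\cK_n)\to H_2(M_i,R_\pm(\gamma_i);\cK_n)\]
the last term vanishes by assumption, and the first by Lemma~\ref{lemma:taut-basic}~(ii). So the hierarchy is $n$-injective by Lemma~\ref{lemma:n-injective}, and (ii) holds.

Finally, (ii) implies (i) by Proposition~\ref{prop:sufficient}.
\end{proof}

\section{The algorithm}\label{section:algorithm}

In order to test a hierarchy for $n$-injectivity we have to compute in $\cK_n$, and for this we need to solve the word problem in $G_n$. The same difficulty arises in the computation of higher-order degrees; see Horn~\cite{Horn}, who treats $\delta_1$.

\begin{proposition}\label{prop:word-problem}
There is an algorithm that takes a knot diagram, an integer $n\geq 0$, and words $w_1,\dots,w_s$ representing elements of $\pi^{(n)}$, and computes a basis of
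\[\{c\in\Z^s\mid w_1^{c_1}\cdots w_s^{c_s}\in\pi^{(n+1)}\}.\]
Consequently the word problem in $G_n$ is solvable, uniformly in the diagram and in~$n$.
\end{proposition}

\begin{proof}
We use recursion on $n$. For $n=0$, compute exponent sums. Suppose that we have the algorithm for all $k<n$. Then we can decide successively whether a word lies in $\pi^{(1)},\dots,\pi^{(n)}$. So for each $k\leq n$ we can compute in the ring $\cA_k:=\Q[\pi^{(k)}/\pi^{(n)}]$. We can also compute in its skew field of fractions $\cK_{k,n}$, because the common multiples needed to manipulate fractions exist and can be found by search. In particular, by passing to a common denominator, we can find all $\Q$-linear relations among finitely many given elements of $\cK_{k,n}$.

\begin{claim*}
Given $k\leq n$ and $u_1,\dots,u_s\in\cK_{k,n}$, we can compute the subspace $\{c\in\Q^s\mid\sum c_iu_i\in\cA_k\}$.
\end{claim*}

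For $k=n$ both rings are $\Q$. Let $k<n$, and assume the claim for $k+1$. Write $u_i=p_iq^{-1}$ with $p_i,q\in\cA_k=\cA_{k+1}*\Lambda_k$. Let $E\subset\Lambda_k$ be the union of the supports of the $p_i$, and let $F$ be the support of $q$. The algorithm for $k$ yields a basis of the subgroup generated by $E\cup F$. Hence we can list the set $N=N(E,F)$, with a word $\wt a$ for each $a\in N$.

The elements $\wt aq$, for $a\in N$, are left linearly independent in $\cK_{k+1,n}*\Lambda_k$, since this ring is a domain. By linear algebra over $\cK_{k+1,n}$, extend them by elements $e_j$ to a basis of a finite dimensional subspace containing the $p_i$, and write
\[p_i=\sum_{a\in N}y_{ia}\,\wt aq+\sum_jy'_{ij}\,e_j,\qquad y_{ia},\,y'_{ij}\in\cK_{k+1,n}.\]
If $u=\sum c_iu_i$ belongs to $\cA_k$, then Lemma~\ref{lemma:support}, applied to $uq=\sum c_ip_i$, shows that $u$ is supported in $N$. Therefore $u\in\cA_k$ if and only if
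\[\sum_ic_iy'_{ij}=0\ \text{ for all }j\qquad\text{and}\qquad\sum_ic_iy_{ia}\in\cA_{k+1}\ \text{ for all }a\in N.\]
Each of these finitely many conditions defines a subspace that we can compute. This proves the claim.

Let $z_i\in(\Z G_n)^{r+1}$ be the vector of Fox derivatives of $w_i$. It is a cycle representing $w_i$ in $H_1(W;\Z G_n)=\pi^{(n)}/\pi^{(n+1)}$. This group is torsion-free, so $w_1^{c_1}\cdots w_s^{c_s}\in\pi^{(n+1)}$ if and only if $\sum c_iz_i=vJ$ for some $v\in(\Q G_n)^r$. Put $v_i:=z_i'A^{-1}\in\cK_n^r$. The only candidate for $v$ is $\sum c_iv_i$, so the condition is that
\[\sum_ic_iv_i\in(\Q G_n)^r\qquad\text{and}\qquad\sum_ic_i(z_i-v_iJ)=0.\]
By the claim with $k=0$, we can compute the subspace of $\Q^s$ that this defines. Its intersection with $\Z^s$ is the required group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}~(\ref{item:algorithm})]
From the diagram construct a triangulation of $X$ and the Wirtinger presentation of its fundamental group. We run two searches in parallel.

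The first looks for an $n$-injective hierarchy. Up to isotopy, a hierarchy is given by a finite sequence of subcomplexes of a subdivision of $X$. Freeness of the fundamental groups of the components of $M_\ell$ is witnessed by Tietze transformations. Enumerate all such data together with all $n$. For each item, compute the boundary matrices of the pairs $(M_i,S_i^\pm)$ over $\Z\pi$. By Proposition~\ref{prop:word-problem} we can perform Gaussian elimination over $\cK_n$, and so decide whether all the groups $H_2(M_i,S_i^\pm;\cK_n)$ vanish. Stop if they do. By Lemma~\ref{lemma:n-injective} and part~(\ref{item:criterion}), this search stops if and only if $\pi$ is residually solvable.

The second enumerates finite lists of words $g_1,\dots,g_s$ together with words $h_1,\dots,h_s$, where each $h_i$ is written as a product of commutators of products of conjugates of the $g_j^{\pm1}$. Using the solution to the word problem in knot groups~\cite{Wal}, test whether $g_1\neq 1$ and $g_i=h_i$ in $\pi$ for all $i$. Stop if so. The equations can be satisfied for a given list exactly when its normal closure is perfect. So by part~(\ref{item:witness}), this search stops if and only if $\pi$ is not residually solvable.

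Exactly one of the searches stops, and this decides the question.
\end{proof}

\section{Knots with a free Seifert surface}\label{section:free}

Let $X_\infty$ be the infinite cyclic cover of $X$. For a given $n\geq 0$, write $\cK':=\cK_{1,n+1}$ for the skew field of fractions of $\Q[\pi^{(1)}/\pi^{(n+1)}]$. Cochran's degree is the finite number
\[\delta_n(K):=\dim_{\cK'}H_1(X_\infty;\cK');\]
see~\cite[Section~5]{Coc}. A generator of the deck group acts on this vector space by a semilinear automorphism. Let $S$ be a Seifert surface and let $M$ be $X$ cut along $S$. Then $X_\infty$ is a union of translates of $M$, and we identify $S$ with one of its lifts. Since $\cK_{n+1}$ is free over $\cK'$, the homology of $(M,S^\pm)$ has the same dimensions over the two skew fields.

The next lemma follows Milnor's argument for the classical Alexander module~\cite{Mil}.

\begin{lemma}\label{lemma:milnor}
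The map $H_1(S;\cK')\to H_1(X_\infty;\cK')$ is onto.
\end{lemma}

\begin{proof}
The surface $S$ divides $X_\infty$ into halves $X_-$ and $X_+$. Being finite dimensional, $H_1(X_\infty;\cK')$ is carried by a compact set, and hence by every translate of that set. So each class is the image both of a class in $X_-$ and of a class in $X_+$. By the Mayer--Vietoris sequence it comes from $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free-intro}]
Let $S$ be a free Seifert surface of genus $g$, so that $X\supset M$ is a hierarchy of length one. If $\pi_1(S)$ has nontrivial image in $G_{n+1}$, then $H_0(S;\cK')=0$, and so $\dim H_1(S;\cK')=-\chi(S)=2g-1$.

Suppose that $\delta_n(K)=2g-1$ for some $n\geq 1$. Then $\pi^{(n+1)}\neq\pi^{(n+2)}$, so the torsion-free group $H_1(X_\infty)=\pi^{(1)}/\pi^{(2)}$ is nonzero. By Lemma~\ref{lemma:milnor} with coefficients $\cK_{1,1}=\Q$, the image of $\pi_1(S)$ in $G_2$ is nontrivial, and hence so is its image in $G_{n+1}$. The surjection $H_1(S;\cK')\to H_1(X_\infty;\cK')$ is thus a map between spaces of the same dimension, and is injective. It factors through each of the two translates of $M$ adjacent to $S$. Therefore both maps $H_1(S^\pm;\cK')\to H_1(M;\cK')$ are injective. Also $H_2(M;\cK')=0$, since $M$ is a handlebody. It follows that $H_2(M,S^\pm;\cK')=0$. So the hierarchy is $(n+1)$-injective, and $P=1$ by Proposition~\ref{prop:sufficient}.

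Conversely, suppose that $P=1$; for this direction compare~\cite{FL}. Since $S$ has minimal genus, the sutured manifold $M$ with $R_\pm=S^\pm$ is taut, and $\pi_1(S)$ and $\pi_1(M)$ inject into $\pi$. For large $n$ the image of $\pi_1(S)$ in $G_{n+1}$ is nontrivial, and $H_*(M,S^\pm;\cK')=0$ by Lemma~\ref{lemma:necessary}. The same vanishing holds for the translates of $M$, so the inclusion $S\to X_\infty$ induces an isomorphism on homology with coefficients in $\cK'$. Hence $\delta_n(K)=2g-1$.
\end{proof}

\begin{remark}\label{remark:examples}
For a free Seifert surface, the hierarchy $X\supset M$ is $0$-injective exactly when the Seifert matrix is nonsingular. Seifert's algorithm produces such a surface from any homogeneous diagram~\cite{Cro}, so homogeneous knots have residually solvable groups.

Freeness cannot be omitted from Proposition~\ref{prop:free-intro}. Tie a nontrivial knot $K'$ with Alexander polynomial one into a band of the fibre surface of the trefoil, without changing the framing. The Seifert matrix is unchanged, so the resulting knot has genus one and $\delta_n=1$ for all $n\geq 1$, by the inequalities $\delta_0-1\leq\delta_n\leq 2g-1$ of~\cite{Coc}. But it is a satellite of $K'$, so its group contains the perfect commutator subgroup of the group of $K'$. In this example the criterion fails only at a later stage of the hierarchy.
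\end{remark}

\end{document}
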